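\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{padic}}
\newtheorem*{thmC}{Theorem \ref{arch}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}

\title{Asai $L$-functions of generic representations of general linear groups as single Rankin-Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a local field of characteristic zero, and $K$ a quadratic extension of $F$ or the algebra $F\times F$. The Asai $L$-function of the Langlands parameter of a generic representation of $GL(n,K)$ is known to be a finite sum of Rankin-Selberg integrals. We show that it is always equal to one such integral, and we determine which of its polynomial multiples have the same property. For archimedean $F$ they all do. For $p$-adic $F$ there is one obstruction, which comes from the distinguished unramified twists of the representation. The case $K=F\times F$ gives the existence of test vectors for all generic pairs of $GL(n)\times GL(n)$.
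\end{abstract}

\section*{Introduction}

Let $K/F$ be a quadratic extension of local fields of characteristic zero, and $\pi$ a generic representation of $GL(n,K)$. Flicker \cite{F1} attaches to a Whittaker function $W$ of $\pi$ and a Schwartz function $\phi$ on $F^n$ the integral
$$I(W,\phi,s)=\int_{N_n(F)\backslash GL(n,F)}W(g)\phi(\eta_ng)|\det g|_F^s\,dg .$$
We also allow $K=F\times F$. Then $\pi=\pi_1\otimes\pi_2$, we take for $W$ a product $W_1W_2$ of two Whittaker functions, and the integral is that of \cite{JPS}. This paper compares these integrals with the Asai $L$-function $L_F^{K,W}(\pi,s)$ of the Langlands parameter of $\pi$, which is $L(\pi_1\times\pi_2,s)$ in the split case.

For $p$-adic fields, Matringe showed in \cite{M1} that the gcd of the integrals is $L_F^{K,W}(\pi,s)$ for all generic $\pi$ if and only if a conjectural classification of distinguished generic representations holds. He proved this classification in \cite{M3}. Hence
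\begin{equation}\label{sum}
L_F^{K,W}(\pi,s)=\sum_{i=1}^k I(W_i,\phi_i,s)
\end{equation}
for some $k$. For $\C/\R$, the identity (\ref{sum}) was predicted by Beuzart-Plessis \cite{BP}. It was proved in \cite{CCI} for $n=2$, and recently for all $n$ by Jo and Yadav \cite{JY}, with smooth $W_i$ and Schwartz $\phi_i$. In the split case it is due to \cite{JPS} and \cite{J}.

Whether one can take $k=1$ is the (strong) test vector problem, see \cite{KM2} and \cite{HJ}. It has been solved for particular families, by explicit constructions. Beyond unramified representations, the $p$-adic results include cuspidal pairs \cite{KM1}, \cite{Gr}, and distinguished cuspidal representations in odd residual characteristic \cite{AKMSS}. The archimedean results include spherical pairs \cite{St}, pairs for $GL(2,\C)$ \cite{Mi}, and the cohomological representations of $GL(n,\C)$, treated by Lin and She \cite{LS}. For arbitrary archimedean $\pi$, Humphries and Jo \cite{HJ} obtain a polynomial multiple of the $L$-function. We prove the general statement.

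\begin{thmA}
Let $F$ be a local field of characteristic zero, $K$ a quadratic extension of $F$ or $F\times F$, and $\pi$ a generic representation of $GL(n,K)$. There are $W$ and $\phi$ such that $I(W,\phi,s)=L_F^{K,W}(\pi,s)$. In the split case $W$ is a product $W_1W_2$.
\end{thmA}

This follows from an exact description of the set of individual integrals. For $p$-adic $F$ with residual cardinality $q$, let $\Sigma(\pi)$ be the finite set of $s$ modulo $2\pi i/\log q$ such that $\pi$ is $|\ |_F^{-s}$-distinguished.

\begin{thmB}
Let $F$ be $p$-adic and $f\in\C[q^s,q^{-s}]$. Then $f(s)L_F^{K,W}(\pi,s)$ is a single integral if and only if the vectors $(f(s))_{s\in\Sigma(\pi)}$ and $(f(s+1))_{s\in\Sigma(\pi)}$ are linearly dependent. When $K$ is a field, this holds for all representations of Langlands type.
\end{thmB}

\begin{thmC}
Let $F$ be archimedean. The integrals attached to standard data are exactly the functions $f(s)L_F^{K,W}(\pi,s)$ with $f\in\C[s]$.
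\end{thmC}

Standard means that $W$ is finite under the maximal compact subgroup and that $\phi$ is a polynomial times a Gaussian. To our knowledge, for $\C/\R$ and general $\pi$ with $n\geq3$, even (\ref{sum}) was not known with such data. Our theorems are existence statements: they give no closed formula for $W$.

The method is to add two integrals by adding their data. The mixed terms vanish when the two data have well separated spectra under a one-parameter subgroup of $SL(2,F)$. A form of Mautner's phenomenon shows that this procedure only misses the finite dimensional quotients of the Schwartz space. Over a $p$-adic field these quotients are $\phi\mapsto\phi(0)$ and $\phi\mapsto\widehat\phi(0)$, and they correspond to the exceptional poles of Cogdell and Piatetski-Shapiro \cite{CP}. The function $f=1$ escapes the resulting obstruction because two signs attached to a distinguished representation are trivial. One was computed by Offen \cite{O}, and the other is an orthogonal root number.

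Section 1 contains the notation, the two Mautner lemmas and the root number computation. Section 2 states the known results that we use. Sections 3 and 4 treat $p$-adic and archimedean fields respectively.

\section{Preliminary results}

\subsection{Notation}

We write $G_n=GL(n)$, $N_n$ for the upper triangular unipotent subgroup, $P_n$ for the mirabolic subgroup, $\eta_n=(0,\dots,0,1)$ and $|\ |=|\ |_F$. Let $\sigma$ be the nontrivial automorphism of $K/F$. Fix a nontrivial character $\psi'$ of $F$ and $\delta\in K^*$ of trace zero, and put $\psi(x)=\psi'(Tr_{K/F}(\delta x))$. The group $G_n(F)$ acts on the Schwartz space $\Sw$ of $F^n$ by $(g\phi)(x)=\phi(xg)$. The Fourier transform $\widehat\phi$ is taken with respect to $\psi'$ and the self-dual measure.

Generic representations are irreducible, and are Casselman-Wallach representations if $F$ is archimedean. We write $W(\pi,\psi)$ for the Whittaker model and $c_\pi$ for the central character. We say that $\pi$ is $\mu$-distinguished if it has a nonzero linear form on which $G_n(F)$ acts by $\mu\circ\det$, and distinguished if this holds for $\mu=1$.

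For $p$-adic $F$, we let $\varpi$ be a prime element and $R=\C[q^s,q^{-s}]$, and we regard $s$ modulo $2\pi i/\log q$. A representation of Langlands type is a product $\Delta_1\times\dots\times\Delta_t$ of quasi-square-integrable representations with decreasing exponents. Every generic representation is of this type.

For $n=1$ the integrals are Tate's. They form a vector space and $\Sigma(\pi)$ has at most one element, so our theorems are classical. \textbf{From now on $n\geq2$.}

\subsection{Two forms of Mautner's phenomenon}

Let $E_{ij}$ be the elementary matrices, $U=\{1+xE_{12}:x\in F\}$ and $a(t)=\mathrm{diag}(t,t^{-1},1,\dots,1)$.

\begin{LM}\label{mautp}
Let $F$ be $p$-adic. A linear form on a representation of $SL(n,F)$ which is fixed by $U$ and by an open subgroup is fixed by $SL(n,F)$.
\end{LM}

\begin{proof}
The stabilizer contains $U$ and some $1+yE_{21}$ with $y\neq0$. These generate the upper left $SL(2,F)$, so the stabilizer contains every $a(t)$. Conjugating small elements by the $a(t)$, we see that it contains all the $1+xE_{1j}$ and $1+xE_{j1}$ with $j>1$. These generate $SL(n,F)$.
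\end{proof}

For archimedean $F$, let $C$ be $O(n)$ or $U(n)$, the maximal compact subgroup of $G_n(F)$. Let $C^1=C\cap SL(n,F)$, let $\mathfrak s$ be the complexification of the real Lie algebra $\mathfrak{sl}(n,F)$, and let $e=E_{12}\in\mathfrak{sl}(n,F)$.

\begin{LM}\label{mauta}
Let $\xi$ be a $C^1$-finite linear form on an $(\mathfrak s,C^1)$-module, with $\xi\circ e^d=0$ for some $d$. Then $\xi$ generates a finite dimensional $\mathfrak s$-module.
\end{LM}

\begin{proof}
As $\operatorname{ad}e$ is nilpotent, the $C^1$-finite forms killed by a power of $e$ make up an $\mathfrak s$-module $M$. It is stable under $C^1$, which is connected. So $Lie(C^1)$ and all $C^1$-conjugates of $e$ act locally finitely on $M$. These elements span $\mathfrak{sl}(n,F)$, because $\mathfrak{sl}(n,F)/Lie(C^1)$ is an irreducible real representation of $C^1$ in which $e$ is nonzero. Choose a basis $x_1,\dots,x_k$ among them. By the Poincar\'e-Birkhoff-Witt theorem, the module generated by $\xi$ is $\C[x_1]\cdots\C[x_k]\xi$, which is finite dimensional.
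\end{proof}

\subsection{Root numbers of conjugate-orthogonal parameters}

Here $K/F$ is an extension of $p$-adic fields, $W'_K=W_K\times SL(2,\C)$, and $\As$ is multiplicative induction from $W'_K$ to $W'_F$. A representation $\rho$ of $W'_K$ of dimension $n$ is \emph{conjugate-orthogonal} if it is a sum of representations $\tau\oplus(\tau^\sigma)^\vee$ and of irreducible representations $\tau$ such that $\As(\tau)$ contains the trivial representation.

Equivalently (see \cite[Sections 3, 4, 7]{GGP}), $\rho$ extends to a morphism from $W'_F$ to $GL(n,\C)\rtimes\{1,\theta\}$, where $\theta(g)={}^tg^{-1}$, which sends $W'_F-W'_K$ to the nonneutral component. Then $\As(\rho)$ is the pullback of $M_n(\C)$, on which $GL(n,\C)$ acts by conjugation and $\theta$ by transposition. In particular $\As(\rho)$ is orthogonal, and $\det\rho$ is trivial on $F^*$.

Let $\lambda_{K/F}=\epsilon(1/2,\eta_{K/F},\psi')$ be Langlands' constant. The next formula is obtained from Deligne's theorem, as are the root numbers in \cite[Section 5]{GGP}. For distinguished cuspidal representations in odd residual characteristic, the corresponding Rankin-Selberg root number is computed in \cite{AKMSS}.

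\begin{prop}\label{root}
If $\rho$ is conjugate-orthogonal, then $\epsilon(1/2,\As(\rho),\psi')=\lambda_{K/F}^{n(n-1)/2}\det\rho(\delta)^{n-1}$.
\end{prop}

\begin{proof}
We first reduce to Galois representations. Write $\As(\rho)=\bigoplus_k M_k\otimes Sp(k)$, where $Sp(k)$ is the irreducible representation of $SL(2,\C)$ of dimension $k$. Restricting $\rho$ to $W_K$ changes the root number by $\prod_k\det(-Fr\,|\,M_k^{I_F})^{k-1}$. This is $1$, since $M_k$ is orthogonal for odd $k$ and symplectic for even $k$. So we may assume that $SL(2,\C)$ acts trivially.

The irreducible conjugate-orthogonal summands have a determinant of finite order, hence finite image. Each summand $\tau\oplus(\tau^\sigma)^\vee$ with $\tau$ irreducible can be deformed to one of finite image by twisting $\tau$ by unramified characters. Along this deformation $\det\rho$ is constant. So is the root number, which is continuous and a fourth root of unity. We may thus assume that the extension of $\rho$ has finite image, contained in $\Gamma=U(n)\rtimes\{1,\theta\}$.

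Consider three real representations of $\Gamma$. The first is the space $A$ of Hermitian matrices, which gives $\As(\rho)$. The other two, $A_0$ and $A_1$, are the plane $\C$ on which $\theta$ acts by conjugation and $U(n)$ acts by $1$ and by $\det$ respectively. Put
$$M=A\oplus(n-1)A_0,\qquad M'=n\cdot\mathbf 1\oplus\tbinom n2A_0\oplus(n-1)A_1 .$$
They are isomorphic on $\{1,\theta\}$. On $U(n)$ both have $w_1=0$ and $w_2=(n-1)c_1$ modulo $2$, because $\sum_{i<j}(x_i-x_j)\equiv(n-1)\sum_i x_i$.

Since $H^1(BU(n),\mathbb Z/2)=0$, the Serre spectral sequence shows that a class in $H^j(B\Gamma,\mathbb Z/2)$ with $j\le2$ is determined by its restrictions to $U(n)$ and $\{1,\theta\}$. So $M$ and $M'$ have the same dimension, the same $w_1$ and the same $w_2$. By Deligne's theorem \cite[Th\'eor\`eme 1.5]{D}, their pullbacks to the Galois group have the same root number. The root number of $A_0$ is $\lambda_{K/F}$. That of $A_1$, which is induced from $\det\rho$, is $\lambda_{K/F}\det\rho(\delta)$ by \cite{FQ}. The formula follows.
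\end{proof}

\section{Known results on Rankin-Selberg type Asai $L$-functions}

If $K$ is a field, put $r=2$ and $X_1=W(\pi,\psi)$. In the split case, put $r=3$ and let $X_1,X_2$ be the Whittaker models of $\pi_1,\pi_2$ for the two components of $\psi$, which are inverse to each other. In both cases put $X_r=\Sw$. A \emph{datum} is an element $v=(v',\phi)$ of $X_1\times\dots\times X_r$, where $v'$ is $W$ or $(W_1,W_2)$. Its \emph{value} is the function
$$B(v):s\longmapsto B_s(v)=I(W,\phi,s)/L_F^{K,W}(\pi,s).$$
The map $B$ is multilinear, and
\begin{equation}\label{inv}
B_s(gv)=|\det g|^{-s}B_s(v),\qquad g\in G_n(F).
\end{equation}
We want to determine the set of values. Its linear span is known for $p$-adic fields.

\begin{thm}\label{gcd}
Let $F$ be $p$-adic. Suppose that $\pi$ is generic, or that $K$ is a field and $\pi$ is of Langlands type.
\begin{enumerate}
\item The values span $R$. In particular $B_s\ne0$ for every $s$.
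\item Let $K$ be a field, $\pi=\Delta_1\times\dots\times\Delta_t$ and $\pi_u=\Delta_1|\ |_K^{u_1}\times\dots\times\Delta_t|\ |_K^{u_t}$. Every $W\in W(\pi,\psi)$ is the member at $u=0$ of a family $W_u\in W(\pi_u,\psi)$ such that $B_s(W_u,\phi)$ is entire in $(u,s)\in\C^t\times\C$ for every $\phi$.
\end{enumerate}
\end{thm}

In the split case this is \cite{JPS} together with the local Langlands correspondence. Otherwise it is \cite[Theorem 3.4, Corollary 3.7 and the proof of Proposition 3.8]{M1}, whose hypothesis is proved in \cite{M3}. In 2., the denominator of $B$ is the Asai $L$-function of the parameter of $\pi_u$.

Let $K/F$ be an extension of $p$-adic fields, and let $\rho$ be the parameter of $\pi$. Put $\widetilde W(g)=W(w_n{}^tg^{-1})$, where $w_n$ is the antidiagonal permutation matrix. For generic $\pi$, Beuzart-Plessis \cite[Theorem 1]{BP} proves that
\begin{equation}\label{fe}
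B_{1-s}(\widetilde W,\widehat\phi)=\epsilon(\pi,s)B_s(W,\phi),
\end{equation}
where the left side is formed with $\pi^\vee$, and
$$\epsilon(\pi,s)=c_\pi(\delta)^{n-1}|\delta|_K^{\frac{n(n-1)}2(s-\frac12)}\lambda_{K/F}^{-\frac{n(n-1)}2}\epsilon(s,\As(\rho),\psi').$$
We use this formula to define $\epsilon(\pi,s)$ for every $\pi$ of Langlands type, and write $\epsilon(\pi,s)=\epsilon(\pi,1/2)q^{m(\pi)(1/2-s)}$. The integer $m(\pi)$ does not change under unramified twists of the $\Delta_i$.

\begin{thm}\label{dist}
Let $K/F$ be an extension of $p$-adic fields, and $\pi=\Delta_1\times\dots\times\Delta_t$ of Langlands type.
\begin{enumerate}
\item If $\pi$ is distinguished, there is an involution $\iota$ of $\{1,\dots,t\}$ such that $\Delta_{\iota(i)}^\sigma=\Delta_i^\vee$ for all $i$, and $\Delta_i$ is distinguished when $\iota(i)=i$ \cite[Proposition 3.4]{Gu}. The converse holds if $\pi$ is generic \cite[Theorem 5.2]{M3}.
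\item If $\pi$ is generic and distinguished, then $\pi^\vee=\pi^\sigma$ and its invariant linear form $\lambda$ is unique up to a scalar \cite{F2}. It can be normalized so that $B_0(W,\phi)=\lambda(W)\phi(0)$ \cite[Theorem 2.1]{M2}.
\item If moreover $\pi$ is unitary, then $\lambda(\widetilde W\circ\sigma)=\lambda(W)$ for all $W\in W(\pi,\psi)$ (\cite[Corollary 7.2]{O}, see also \cite{AM}).
\end{enumerate}
\end{thm}

The Asai $L$-function of a distinguished square-integrable representation has a pole at $0$ by 2., so its parameter is conjugate-orthogonal. By 1., the parameter of any distinguished $\pi$ is then conjugate-orthogonal, and Proposition \ref{root} gives
\begin{equation}\label{eps}
\epsilon(\pi,s)=q^{m(\pi)(1/2-s)}\quad\text{if $\pi$ is distinguished.}
\end{equation}

Now let $F$ be archimedean. Let $\Sw_0$ be the space of products of $e^{-a\|x\|^2}$ with a polynomial in the real coordinates of $x$. The constant $a>0$ is adapted to $\psi$ as explained below. A datum is \emph{standard} if $\phi\in\Sw_0$ and its Whittaker functions are finite under the standard maximal compact subgroups.

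\begin{thm}\label{archknown}
Let $F$ be archimedean and $\pi$ generic.
\begin{enumerate}
\item Every value is an entire function \cite{J}, \cite{BP}.
\item For every $s$, there is a standard datum $v$ with $B_s(v)\neq0$.
\item There is a standard datum whose value is a nonzero polynomial \cite{HJ}.
\end{enumerate}
\end{thm}

Assertion 2.\ follows from (\ref{sum}), that is from \cite[Theorem 1.1]{JY} and \cite[Theorems 2.6 and 2.7]{J}. Indeed $B_s$ is separately continuous for large $Re(s)$. By the closed graph theorem $B$ is then separately continuous into the space of entire functions, and standard vectors are dense.

Assertion 3.\ is proved in \cite{HJ} for one choice of $\psi$ and $a$. Changing $\psi$ multiplies the integrals by a factor $cb^s$ with $b>0$, and a dilation of $\phi$ cancels $b^s$. This fixes $a$ for every $\psi$.

\section{The set of integrals over a $p$-adic field}

In this section $F$ is $p$-adic and $\pi$ is as in Theorem \ref{gcd}. We write $\Sigma=\Sigma(\pi)$. If $s\in\Sigma$ then $q^{ns}=c_\pi(\varpi)$. So $\Sigma$ is finite and disjoint from $\Sigma+1$.

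\subsection{Adding two integrals}

Let $\Sw_{00}$ be the space of $\phi\in\Sw$ with $\phi(0)=\widehat\phi(0)=0$, and let $J$ be the span of the $B(v',\phi)$ with $\phi\in\Sw_{00}$. By (\ref{inv}), $J$ is an ideal of $R$.

\begin{prop}\label{add}
The sum of a value and of an element of $J$ is a value.
\end{prop}

\begin{proof}
We identify $U$ with $F$, and its dual with $F$ through $\psi'$. By Fourier transform, a smooth representation $X$ of $U$ is a module over the algebra $C_c^\infty(F)$ with pointwise multiplication (see \cite{BZ}). For $\Omega\subset F$ compact and open, let $p_\Omega$ be the projector given by its characteristic function, and let $X[\Omega]=p_\Omega X$. We use the following standard facts.
\begin{itemize}
\item Every vector lies in $X[\mathfrak a]$ for some fractional ideal $\mathfrak a$.
\item The span $X(U)$ of the vectors $ux-x$ is the union of the $X[\Omega]$ with $0\notin\Omega$.
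\item $B$ vanishes on $\prod_i X_i[\Omega_i]$ if $0\notin\Omega_1+\dots+\Omega_r$.
\item $a(t)X_i[\Omega]=X_i[t^{-2}\Omega]$.
\end{itemize}
Let $Y$ be the span of the $B(w)$ with $w_i\in X_i(U)$ for all $i$.

\emph{Step 1: the sum of a value and of an element of $Y$ is a value.} Cutting the spectra into small pieces, we see that $Y$ is spanned by the $B(w)$ with $w_i\in X_i[\Omega_i]$, where the $\Omega_i$ are nonzero cosets of one fractional ideal $\mathfrak b$ and $\sum_i\Omega_i=\mathfrak b$. By induction it is enough to add one such $B(w)$ to a value $B(v)$.

As $r\le3$, we have $0\notin\sum_{i\in S}\Omega_i$ for every nonempty proper subset $S$ of $\{1,\dots,r\}$. Choose $\mathfrak a$ such that $v_i\in X_i[\mathfrak a]$ for all $i$, and then $t$ such that $t^{-2}\mathfrak b\supset\mathfrak a$. For $S$ as above, the set $\mathfrak a+t^{-2}\sum_{i\in S}\Omega_i=t^{-2}\sum_{i\in S}\Omega_i$ does not contain $0$. So all mixed terms vanish, and
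$$B(v_1+a(t)w_1,\dots,v_r+a(t)w_r)=B(v)+B(a(t)w)=B(v)+B(w).$$

\emph{Step 2: $J\subset Y$.} Let $\ell$ be a linear form on $R$ which vanishes on $Y$, and put $T=\ell\circ B$. Then $T$ is $SL(n,F)$-invariant. If all its variables but one are fixed, the resulting linear form is therefore fixed by an open subgroup. We claim that $T(v',\cdot)$ vanishes on $\Sw(U)$ for every $v'$.

Suppose $r=2$. If $\phi\in\Sw[\Omega]$ with $0\notin\Omega$, then $T(W,\phi)=T(p_{-\Omega}W,\phi)=0$.

Suppose $r=3$. For $W_2\in X_2(U)$ and $\phi\in\Sw(U)$, the form $T(\cdot,W_2,\phi)$ is $U$-invariant, hence $SL(n,F)$-invariant by Lemma \ref{mautp}. It is zero because $\pi_1$ is irreducible and is not a character. Consequently $T(W_1,\cdot,\phi)$ is $U$-invariant for every $W_1\in X_1$, and it is zero for the same reason. This proves the claim.

By Lemma \ref{mautp} again, $T(v',\cdot)$ is an $SL(n,F)$-invariant distribution on $F^n$. Since $SL(n,F)$ is transitive on $F^n-\{0\}$, it is a linear combination of $\phi\mapsto\phi(0)$ and $\phi\mapsto\widehat\phi(0)$. So $\ell$ vanishes on $J$.
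\end{proof}

\subsection{Exceptional poles and their translates}

The main point of the next proposition is that $\kappa$ does not depend on $s$.

\begin{prop}\label{kappa}
There is a constant $\kappa\neq0$, and for each $s\in\Sigma$ a nonzero form $\lambda_s$, such that
\begin{equation}\label{two}
B_s(v',\phi)=\lambda_s(v')\phi(0),\qquad B_{s+1}(v',\phi)=\kappa\,\lambda_s(v')\widehat\phi(0).
\end{equation}
Moreover the map $v'\mapsto(\lambda_s(v'))_{s\in\Sigma}$ is onto $\C^\Sigma$.
\end{prop}

\begin{proof}
\emph{Suppose that $K$ is a field.} We prove (\ref{two}) with $\kappa=q^{m(\pi)/2}$. Twisting $\pi$ by $|\ |_K^{s/2}$ translates $B$ by $s$ and does not change $m(\pi)$. So we may assume that $\pi$ is distinguished and $s=0$.

First let $\pi$ be tempered. The map $W\mapsto W^*=\widetilde W\circ\sigma$ is an involution of $W(\pi,\psi)$. The functions $W^*$ and $\widetilde W$ agree on $G_n(F)$, and $\pi^\vee=\pi^\sigma$ has the same Asai $L$-function as $\pi$. So (\ref{fe}), (\ref{eps}) and Theorem \ref{dist} give
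$$B_1(W^*,\widehat\phi)=\kappa B_0(W,\phi)=\kappa\lambda(W)\phi(0)=\kappa\lambda(W^*)\phi(0).$$
By Fourier inversion this is (\ref{two}).

In general, take $\iota$ as in Theorem \ref{dist}, and let $\mathcal U$ be the space of $u\in\C^t$ with $u_{\iota(i)}=-u_i$ for all $i$. The vector $u^0$ of exponents of the $\Delta_i$ lies in $\mathcal U$. For $u\in-u^0+i(\mathcal U\cap\R^t)$, the representation $\pi_u$ is tempered and irreducible. It is distinguished by Theorem \ref{dist}, and $m(\pi_u)=m(\pi)$. For these $u$ and all $\phi_0,\phi_1\in\Sw$, we therefore have
$$\phi_0(0)B_1(W_u,\phi_1)=\kappa\,\widehat{\phi_1}(0)B_0(W_u,\phi_0).$$
Both sides are entire by Theorem \ref{gcd}, so the identity holds on $\mathcal U$, and in particular at $u=0$. Taking $\widehat{\phi_1}(0)=1$ gives the first formula of (\ref{two}), and taking $\phi_0(0)=1$ then gives the second. The form $\lambda_0$ is nonzero because $B_0\neq0$.

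The linear forms $\lambda_s$ transform under distinct characters of $G_n(F)$. They are thus linearly independent, which gives the surjectivity.

\emph{Suppose that $K=F\times F$.} We may assume that $\Sigma$ is not empty and, after a twist, that $\pi_2=\pi_1^\vee$. Let $\langle\ ,\ \rangle$ be the invariant pairing of $X_1$ with $X_2$. We recall the argument of \cite{M2} which gives (\ref{two}) at $s=0$.

By Frobenius reciprocity, the restriction of $B_1$ to $\phi\in C_c^\infty(F^n-\{0\})$ corresponds to a $P_n(F)$-invariant pairing. By \cite[Theorem A]{Ber}, such a pairing is a multiple of $\langle\ ,\ \rangle$. So for some constant $c$, the form $B_1-c\langle W_1,W_2\rangle\widehat\phi(0)$ factors through $\phi(0)$. It is then zero, by (\ref{inv}) applied to the center. Apply this to $\pi^\vee$ and use the functional equation of \cite{JPS}: we get $B_0=c'\langle W_1,W_2\rangle\phi(0)$. Both $c$ and $c'$ are nonzero by Theorem \ref{gcd}, and we put $\kappa=c/c'$.

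Now $\Sigma$ is the cyclic group of the $s$ such that $\chi_s=|\det|^s$ satisfies $\chi_s\pi_1=\pi_1$. For such $s$, multiplication by $\chi_s$ preserves $X_1$, and translation by $s$ preserves the $L$-function. Hence $B_{z+s}(W_1,W_2,\phi)=B_z(\chi_sW_1,W_2,\phi)$ for all $z$. This gives (\ref{two}) with the same $\kappa$ and with $\lambda_s(W_1,W_2)=c'\langle\chi_sW_1,W_2\rangle$.

Finally choose $W_1$ nonzero at elements whose determinants have the valuations $1,\dots,|\Sigma|$. The functions $\chi_sW_1$ are then linearly independent. So are the forms $\lambda_s(W_1,\cdot)$, and the surjectivity follows.
\end{proof}

\begin{prop}\label{ideal}
The ideal $J$ consists of the elements of $R$ which vanish on $\Sigma\cup(\Sigma+1)$.
\end{prop}

\begin{proof}
Let $z$ be the action of the scalar matrix $\varpi$ on $\Sw$. Then $(z-1)(z-q^n)\Sw\subset\Sw_{00}$, and (\ref{inv}) gives $c_\pi(\varpi)B(v',z\phi)=q^{ns}B(v',\phi)$. As the values span $R$, the ideal $J$ contains
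$$(q^{ns}-c_\pi(\varpi))(q^{ns}-q^nc_\pi(\varpi)).$$
This function has simple zeros, so $J$ is determined by its set of zeros.

That set contains $\Sigma\cup(\Sigma+1)$ by (\ref{two}). Conversely, if $s$ is a zero of $J$, then $B_s(v',\phi)=\lambda(v')\phi(0)+\mu(v')\widehat\phi(0)$ for two forms $\lambda,\mu$ which are not both zero. By (\ref{inv}) they transform under $|\det|^{-s}$ and $|\det|^{1-s}$ respectively. So $s\in\Sigma$ or $s-1\in\Sigma$.
\end{proof}

\subsection{Description of the values}

\begin{thm}\label{padic}
Let $F$ be $p$-adic. Suppose that $\pi$ is generic, or that $K$ is a field and $\pi$ is of Langlands type. An element $f$ of $R$ is a value if and only if the vectors $(f(s))_{s\in\Sigma}$ and $(f(s+1))_{s\in\Sigma}$ are linearly dependent.
\end{thm}

\begin{proof}
The condition is necessary by (\ref{two}). Conversely, write the two vectors as $\alpha x$ and $\beta x$ with $x\in\C^\Sigma$. Choose $v'$ with $(\lambda_s(v'))_s=x$, and $\phi$ with $\phi(0)=\alpha$ and $\widehat\phi(0)=\beta/\kappa$. Then $f-B(v',\phi)$ lies in $J$ by Proposition \ref{ideal}. So $f$ is a value by Proposition \ref{add}.
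\end{proof}

\begin{cor}\label{one}
The constant $1$ is a value, and every element of $R$ is a sum of two values. Every element of $R$ is a value if and only if $|\Sigma|\leq1$.
\end{cor}

\begin{proof}
For $f=1$ the two vectors are equal. Any $f$ is the sum of a function vanishing on $\Sigma$ and of a function vanishing on $\Sigma+1$. The last assertion follows by interpolation on $\Sigma\cup(\Sigma+1)$.
\end{proof}

\begin{rem}
The obstruction occurs already for $n=2$. Let $K/F$ be unramified and $\pi=1\times1$. Then $\Sigma=\{0,\pi i/\log q\}$ by Theorem \ref{dist}. For $f=1+q^{-s}$ the two vectors are $(2,0)$ and $(1+q^{-1},1-q^{-1})$. So $(1+q^{-s})L_F^{K,W}(\pi,s)$ is not a single integral.
\end{rem}

\section{The set of integrals over an archimedean field}

In this section $F$ is archimedean, $\pi$ is generic, and all data are standard. From now on $X_i$ denotes the space of standard vectors, which is an $(\mathfrak s,C^1)$-module.

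Let $D=\sum_i x_i\,\partial/\partial x_i$, with holomorphic derivatives if $F=\C$. This operator preserves $\Sw_0$ and commutes with $C$. Differentiating (\ref{inv}) along the center gives a constant $\nu$ such that
\begin{equation}\label{euler}
B_s(v',D\phi)=-(ns+\nu)B_s(v',\phi).
\end{equation}

\subsection{Values are polynomials}

Let $V$ be the Harish-Chandra module of $\pi$, and let $\mathfrak p$ be the complexified space of Hermitian elements of the Lie algebra of $G_n(K)$. We identify $\mathfrak p$ with its dual by the trace form. A point of $\mathfrak p$ is then a pair $(A_1,A_2)$ of complex matrices, where:
\begin{itemize}
\item $A_2={}^tA_1$ if $K/F=\C/\R$;
\item $A_1$ and $A_2$ are symmetric if $K=\R\times\R$;
\item $A_1$ and $A_2$ are arbitrary if $K=\C\times\C$.
\end{itemize}
Fix a good filtration of $V$, stable under the maximal compact subgroup. Then $\gr V$ is a finitely generated equivariant $\C[\mathfrak p]$-module. As $V$ has an infinitesimal character, $\gr V$ is killed by the coefficients of $\det(t-A_i)-t^n$.

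\begin{LM}\label{fibre}
The fibre of $\gr V$ at a point where $A_1$ and $A_2$ are regular nilpotent has dimension at most one.
\end{LM}

\begin{proof}
This is well known, and we recall why. These points form one orbit of the complexified maximal compact subgroup, which is dense in the nilpotent cone \cite{KR}. The dimension of the fibre is thus at most the multiplicity of $\gr V$ along the cone. This multiplicity is additive in exact sequences \cite{V2}, so it suffices to see that it equals $1$ for every principal series.

For a spherical principal series this follows from \cite{Ko}: it has the same composition factors as a module whose graded module is the ring of functions of the reduced cone. For any principal series the multiplicity is at least $1$, since there is a generic subquotient \cite{V1}. Now every principal series occurs among the $k$ principal series which filter the tensor product of some spherical one with some representation of finite dimension $k$. That tensor product has multiplicity $k$, so each of them has multiplicity $1$.
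\end{proof}

Graded modules are a usual tool for proving finiteness of coinvariants, see for instance \cite{AGKL}. Here we need the exact rank.

\begin{prop}\label{poly}
The value of every standard datum is a polynomial.
\end{prop}

\begin{proof}
Let $\mathcal Y$ be the span of the values. It is a $\C[s]$-module by (\ref{euler}). We show that any two of its elements are linearly dependent over $\C(s)$. By Theorem \ref{archknown}, every value is then rational and entire, hence a polynomial.

\emph{Step 1: passing to graded modules.} Filter $\Sw_0$ by the degree of the polynomial, and double the degrees on $V$. Let $\mathcal Y_d$ be the image under $B$ of the part of degree at most $d$ of $V\otimes\Sw_0$.

The space $\gr\Sw_0$ is the polynomial ring in a row vector $x$ and a column vector $y={}^t\bar x$. For $F=\R$ we have $y={}^tx$, and for $F=\C$ the variables $x$ and $y$ are independent. Put $\mu=yx$ and $Q=xy=\tr\mu$.

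A Hermitian matrix $H\in M_n(F)$ raises degrees by $2$. After rescaling the coordinates on $\mathfrak p$, it acts on $\gr(V\otimes\Sw_0)$ as a fixed nonzero multiple of $\tr(H(A_1+A_2+\mu))$. Let $\mathcal A$ be the quotient of the ring of polynomials in $(A_1,A_2,x,y)$ by the relations
$$\det(t-A_1)=\det(t-A_2)=t^n,\qquad A_1+A_2+\mu=b\cdot1,\quad\text{where }b=Q/n.$$
Put $\mathcal G=\gr V\otimes_{\C[\mathfrak p]}\mathcal A$. The map $B$ is $C$-invariant and kills the image of every traceless $H$. Hence $\mathcal Y_d/\mathcal Y_{d-1}$ is a quotient of the part of degree $d$ of $\mathcal G^C$.

\emph{Step 2: $\mathcal A^C$ is generated by $Q$.} By the first fundamental theorem for the orthogonal and general linear groups \cite{P}, $\mathcal A^C$ is generated by traces of words in $A_1$, $A_2$ and $\mu$. We eliminate $A_2$ by the last relation. Since $\mu=yx$ and $\tr A_1^k=0$ for $k\geq1$, the ring $\mathcal A^C$ is generated by the $xA_1^ky$. In $\mathcal A[t]$ we have $A_1^n=0$ and
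\begin{equation}\label{charpol}
t^n-\sum_{k=0}^{n-1}(xA_1^ky)\,t^{n-1-k}=\det(t-A_1-\mu)=\det(t-b+A_2)=(t-b)^n.
\end{equation}
So every $xA_1^ky$ is a polynomial in $Q$. As the complexification $C_\C$ is reductive, it follows that $\mathcal G^C$ is a finitely generated graded $\C[Q]$-module.

\emph{Step 3: $\mathcal G^C$ has rank at most one.} Let $Z$ be the spectrum of $\mathcal A/(Q-1)$. We may assume that $Z$ is not empty. Its invariant functions are constant by Step 2. At a point of $Z$, (\ref{charpol}) gives $xA_1^{n-1}y\neq0$. So $A_1$ is regular nilpotent with cyclic vector $x$, and the stabilizer of the point in $C_\C$ is trivial. By symmetry $A_2$ is regular too.

All orbits in $Z$ thus have the same dimension, so they are closed. Invariants separate closed orbits, hence there is only one. Let $\mathfrak m$ be the nilradical of $Z$. An equivariant coherent sheaf on a free orbit is generated by its invariant sections. As $\mathfrak m^C=0$, this gives $\mathfrak m/\mathfrak m^2=0$, so $\mathfrak m=0$ and $Z\simeq C_\C$. Therefore
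$$\mathcal G^C/(Q-1)\mathcal G^C=(\mathcal G/(Q-1)\mathcal G)^C$$
is isomorphic to the fibre of $\mathcal G$ at a point of $Z$. It has dimension at most one by Lemma \ref{fibre}.

Since $Q$ has degree $2$, the three steps give $\dim\mathcal Y_d\le d/2+O(1)$. On the other hand $s\mathcal Y_d\subset\mathcal Y_{d+2}$ by (\ref{euler}). Two elements of $\mathcal Y$ independent over $\C(s)$ would give $\dim\mathcal Y_d\ge d-O(1)$, a contradiction.
\end{proof}

\subsection{Vectors of large weight}

Let $h\in\mathfrak s$ be $-i$ times the element $E_{12}-E_{21}$ of $\mathfrak{sl}(n,F)$. It acts diagonalizably on each $X_j$, with integer eigenvalues which we call weights. Let $\Xi$ be the countable set of $s\in\C$ such that $(ns+\nu)(ns+\nu-n)$ is rational.

\begin{prop}\label{large}
Let $s_0\notin\Xi$ and $N\geq0$. There are weight vectors $w_j\in X_j$, of weights $m_j$ with $|m_j|>N$ for all $j$, such that $B_{s_0}(w_1,\dots,w_r)\neq0$.
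\end{prop}

\begin{proof}
Put $T=B_{s_0}$, which is nonzero by Theorem \ref{archknown}. Let $P(t)=\prod_{|m|\leq N}(t-m)$ and $d=2N+1$. If the proposition fails, then $T\circ P(h)^{\otimes r}=0$.

As $T$ is $\mathfrak s$-invariant, the set of $u\in\mathcal U(\mathfrak s)^{\otimes r}$ with $T\circ u=0$ is stable under the diagonal action of $\operatorname{ad}e$. So it contains $P(h_t)^{\otimes r}$ for all $t$, where
$$h_t=\exp(t\operatorname{ad}e)h=h+t[e,h]-it^2e.$$
The leading coefficient in $t$ gives
\begin{equation}\label{nil}
T(e^dv_1,\dots,e^dv_r)=0\quad\text{for all }v.
\end{equation}
If all the variables of $T$ but one are fixed, we obtain a $C^1$-finite linear form. We claim that every form $T(v',\cdot)$ is killed by a power of $e$.

If $r=2$, invariance and (\ref{nil}) give $T(W,e^{2d}\phi)=0$.

If $r=3$, the form $T(\cdot,e^dW_2,e^d\phi)$ is killed by $e^d$, so it generates a finite dimensional module by Lemma \ref{mauta}. But $X_1$ has no nonzero finite dimensional quotient as an $\mathfrak s$-module. Otherwise the intersection of the (at most two) conjugates of the kernel under $C$ would be a proper submodule of finite codimension in the irreducible infinite dimensional Harish-Chandra module of $\pi_1$. So this form is zero. The same argument now applies to $T(W_1,\cdot,e^d\phi)$ for any $W_1$, and shows that it is zero. This proves the claim.

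By Lemma \ref{mauta}, each $\xi=T(v',\cdot)$ generates a finite dimensional $\mathfrak s$-module. Consider the Casimir element $\sum E_{ij}E_{ji}-\frac1n(\sum E_{ii})^2$, taken in the holomorphic factor of $\mathfrak s$ if $F=\C$. It acts on $\Sw_0$ by $\frac{n-1}nD(D+n)$. By (\ref{euler}), it multiplies $\xi$ by $\frac{n-1}n(ns_0+\nu)(ns_0+\nu-n)$, which is irrational. Its eigenvalues on finite dimensional modules are rational, so $\xi=0$. Thus $T=0$, a contradiction.
\end{proof}

\subsection{Description of the values and the main result}

\begin{thm}\label{arch}
Let $F$ be archimedean and $\pi$ generic. The set of values of standard data is $\C[s]$.
\end{thm}

\begin{proof}
The values are polynomials by Proposition \ref{poly}, and they have no common zero by Theorem \ref{archknown}. So finitely many of them have no common zero. Choose finite dimensional subspaces $X_j'\subset X_j$ containing the corresponding data. For each $s\in\Xi$, the form $B_s$ is a nonzero polynomial function on $\prod_j X_j'$. A complex vector space of finite dimension is not a countable union of hypersurfaces. Hence some value has no zero in $\Xi$.

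Let $f=B(v)$ be such a value, of minimal degree. Suppose that $f$ has a zero $s_0$, so that $s_0\notin\Xi$. Let $N$ bound the absolute values of the weights occurring in the $v_j$. Proposition \ref{large} gives weight vectors $w_j$ with $|m_j|>2N$ such that $f_1=B(w)$ does not vanish at $s_0$. By invariance $\sum_j m_j=0$.

Let $f_2=\gcd(f,f_1)$. By B\'ezout's identity and (\ref{euler}), there are polynomials $\alpha$ and $\beta$ such that
$$f_2=B(v',\alpha(D)v_r)+B(w',\beta(D)w_r).$$
Consider the datum
$$(v_1+w_1,\dots,v_{r-1}+w_{r-1},\ \alpha(D)v_r+\beta(D)w_r),$$
and expand its value, recalling that $D$ preserves weights. Since $r\leq3$, the $w_j$ occurring in a mixed term have total weight $\pm m_k$ for some $k$. The $v_j$ contribute at most $2N$ in absolute value. So the mixed terms vanish, and $f_2$ is a value.

Now $f_2$ divides $f$ and $f_2(s_0)\neq0$. So $f_2$ has no zero in $\Xi$ and has smaller degree than $f$, a contradiction. Hence $f$ is a nonzero constant. Applying polynomials in $D$ to $v_r$, we obtain every element of $\C[s]$ as a value.
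\end{proof}

Corollary \ref{one} and Theorem \ref{arch} together give the main result.

\begin{thm}\label{main}
Let $F$ be a local field of characteristic zero, $K$ a quadratic extension of $F$ or $F\times F$, and $\pi$ a generic representation of $G_n(K)$. There is a datum, standard if $F$ is archimedean, such that
$$I(W,\phi,s)=L_F^{K,W}(\pi,s).$$
\end{thm}

\begin{rem}
Let $\Pi$ be a cuspidal automorphic representation of $GL(n)$ over a quadratic extension of a number field. For factorizable data, the global integral of \cite{F1} is the product of the local ones, and unramified data give the local $L$-function at almost all places. Applying Theorem \ref{main} at the remaining places, we see that the completed Asai $L$-function of $\Pi$ is a single global integral. It is expressed as a finite sum of such integrals in \cite{JY}.
\end{rem}

\end{document}
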